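\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\II}{II}

\begin{document}
\title[Closing the gap for invariant secant varieties]{Closing the nondefectivity gap for invariant secant varieties}
\author{Claude}
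\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomenhofer and Casarotti determined the secant dimensions of an $N$-dimensional invariant cone in an irreducible module $\LL$, except for about $2N$ ranks. For connected groups, we show that no rank is defective once $\dim\LL$ exceeds a fixed polynomial in $N$, unless $\LL$ is the tensor product of a space of binary forms with a small module. We prove a similar theorem for arbitrary equivariant families of subspaces, and apply it to Fr\"oberg's conjecture, fat points and the minimal resolution conjecture. Without these hypotheses, the gap can be halved, and this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an irreducible affine cone of dimension $N$ in a vector space $\LL$ of dimension $D$. A count of parameters suggests that the sums of $m$ elements of $V$ form a variety of dimension $\min\{mN,D\}$. If they do, $V$ is called \emph{$m$-nondefective}. For powers of linear forms of degree at least three, Alexander and Hirschowitz \cite{AH95} showed that the count is correct with four exceptions.

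The same count appears in other problems. One expects $m$ general forms to generate as much as possible in low degrees, and $m$ general fat points to impose independent conditions. Each time, a group acts irreducibly on $\LL$ and preserves a family of $N$-dimensional subspaces, and one asks for the span of $m$ general members.

Blomenhofer and Casarotti \cite{BC} treated these problems together. They proved that an invariant cone in an irreducible module is $m$-nondefective for
\[
m\le \frac DN-N\qquad\text{and for}\qquad m\ge \frac DN+N .
\]
The remaining gap contains the generic rank, and a gap persists in their extension to joins \cite{BC2}. It has been closed for particular varieties by arguments adapted to them, for example for Segre--Veronese varieties with all degrees at least three \cite{ABGO} and for point-line flag varieties \cite{BCI}.

\subsection{Contributions}
We close the gap for every connected group and every invariant cone of small dimension. The module enters only through $D$ and the number $\delta$, the largest coefficient of its highest weight in the basis of fundamental weights. Thus $\delta=d$ for $S^d(\C^n)$, and $\delta=1$ for exterior powers and spin modules.

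\begin{theorem}\label{thm:main}
Let $\LL$ be an irreducible module of dimension $D$ for a connected linear algebraic group $G$.
\begin{enumerate}
\item Let $V\subseteq\LL$ be an irreducible $G$-invariant affine cone of dimension $N$. If
\[
D\ge 500\,\delta N^{11},
\]
then $V$ is $m$-nondefective for all $m$, and the generic rank is $\lceil D/N\rceil$.
\item Let $T\subseteq\LL$ be any subspace of dimension $N$. If $D\ge5000\,\delta^2N^{21}$, then $m$ general translates of $T$ span a space of dimension $\min\{mN,D\}$, for all $m$.
\end{enumerate}
\end{theorem}

Part (1) assumes nothing about the orbits, the singularities or the Gauss map of $V$. Part (2) covers all the equivariant maps considered in \cite{BC}. The linear dependence on $\delta$ in (1) is optimal, and it singles out the group $\SL_2$.

\begin{cor}\label{cor:main}
Let $G$, $\LL$, $V$ and $T$ be as above, without any bound on $D$.
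\begin{enumerate}
\item If $D\ge 5\cdot10^5N^{22}$ and $V$ is $m$-defective for some $m$, then $G$ has a simple factor of type $\SL_2$, and $\LL=S^\delta(\C^2)\otimes\LL'$ with $\dim\LL'<500N^{11}$.
\item If $G$ has no simple factor of type $\SL_2$ or $\SL_3$, then the conclusion of Theorem~\ref{thm:main}(2) holds for $D\ge5\cdot10^{12}N^{63}$.
\end{enumerate}
\end{cor}

We do not claim that the exponents of $N$ are optimal, see Remark~\ref{rem:open}. Under the exact hypotheses of \cite{BC}, we record the optimal width of the gap. This bound is a quick consequence of their stationarity lemma.

\begin{theorem}\label{thm:half}
Let $V$ be an irreducible invariant affine cone of dimension $N$ in an irreducible module of dimension $D$ for any group. Then $V$ is $m$-nondefective for $m\le\lceil \frac DN-\frac{N-1}2\rceil$, and the generic rank is at most $\frac DN+\frac{N-1}2$. For every $N\ge3$, both bounds are attained for infinitely many $D$.
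\end{theorem}

\subsection{Organization}
Section~\ref{sec:overflow} contains a criterion for nondefectivity in all ranks. In Section~\ref{sec:margin} we verify its stability hypothesis and prove Theorem~\ref{thm:main}. Section~\ref{sec:applications} gives applications and the extremal examples.

\subsection{Techniques and credits}
We start from the stationarity argument of \AA dlandsvik \cite{Ad}, Nenashev \cite{Ne} and Blomenhofer--Casarotti \cite{BC}. We show that it remains valid modulo every small subspace of $\LL$, and then remove the gap one dimension at a time. In each step, a few members of the family are placed on a curve until they become dependent. By B\'ezout's theorem, this dependence has high codimension, so the limit of their span can move in many directions.

Specializing to a subvariety is in the spirit of the Horace method \cite{AH95,AH00}. Differentiating a linear relation is standard in the theory of weak defectivity \cite{CC}. The averaging inequality in Lemma~\ref{lem:average} is used by Jezernik and \v Spenko \cite{JS} to bound the number of translates needed to span a module. For Theorem~\ref{thm:main}(2), we also use a degree bound of Derksen and Makam \cite{DM}.

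\section{Preliminaries}

We work over $\C$. A \emph{family} is an irreducible closed subvariety $\FF\subseteq\Gr(N,\LL)$. It is \emph{nondefective} if, for all $m$, the span of $m$ general members has dimension $\min\{mN,D\}$. The \emph{tangent family} of $V$ is the closure of the set of tangent spaces $T_xV$ at smooth points. By Terracini's lemma, it is nondefective if and only if $V$ is $m$-nondefective for all $m$. A family of lines that spans $\LL$ is nondefective, so we assume $N\ge2$.

\begin{notation}
Except in Theorem~\ref{thm:half} and Lemma~\ref{lem:stationarity}, the group $G$ is connected, and it acts irreducibly on $\LL$. Since scalars fix all subspaces, we may take $G$ semisimple and simply connected. Let $B$ be a Borel subgroup, $\g=\mathfrak n^-\oplus\mathfrak b$ the Lie algebra, and $v_\lambda\in\LL$ a vector of highest weight $\lambda$.

Let $n_0$ be the dimension of the unique closed orbit in $\PP(\LL)$. Every orbit closure contains it. Hence $\dim\g v\ge n_0$ for all $v\ne0$, and $n_0<\dim V$.

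For $y\in\mathfrak n^-$, the operator $\exp(y)$ on $\LL$ is a polynomial in $y$ of degree at most
\begin{equation}\label{eq:height}
h:=\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle\le 6\delta n_0^2 .
\end{equation}
Indeed, $h$ is the height of the difference between the highest and the lowest weight. The sum has $n_0$ nonzero terms, $\lambda$ has at most $n_0$ nonzero coefficients, and the coefficients of a coroot in the simple coroots are at most $6$.
\end{notation}

\begin{lemma}\label{lem:average}
For subspaces $F,M\subseteq\LL$ and general $g\in G$,
\[
\dim (F\cap gM)\le \frac{\dim F\cdot\dim M}D .
\]
\end{lemma}
\begin{proof}
Fix a maximal compact subgroup $K$ and a $K$-invariant inner product, and write $P_F$ for the orthogonal projection onto $F$. For $k\in K$ we have
\begin{equation}\label{eq:trace}
\dim(F\cap kM)\le\tr(P_FP_{kM}),
\end{equation}
with equality if and only if the two projections commute. By Schur's lemma, the right side has average $\dim F\dim M/D$ over $K$. So the claim holds for some $g$, hence for general $g$.
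\end{proof}

By semicontinuity, the same bound holds for a general member of any $G$-stable family.

\begin{defi}
For a subspace $F\subseteq\LL$, let $a(F)=\dim(F\cap T)$ for general $T\in\FF$. The family is \emph{semistable} if $\dim F\ge a(F)D/N$ for all $F$. Its \emph{margin} is
\[
\mu(\FF)=\inf\Bigl\{\dim F-\frac{a(F)D}N \Bigm| 0<a(F)<N\Bigr\}.
\]
\end{defi}

By Lemma~\ref{lem:average}, every $G$-stable family is semistable. The margin controls whether this survives a projection.

\begin{lemma}\label{lem:quotient}
Let $\FF$ be $G$-stable, and let $J\subseteq\LL$ be a subspace with $\dim J\le\mu(\FF)$ and $N\dim J<D$. Then general members of $\FF$ meet $J$ trivially, and their images form a semistable family in $\LL/J$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:average}. Let $F\supseteq J$. If $0<a(F)<N$, then $\dim F/J\ge a(F)D/N$, which suffices. If $a(F)=N$, then $F=\LL$. The case $a(F)=0$ is trivial.
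\end{proof}

\begin{lemma}\label{lem:coordinates}
Let $Y$ be an irreducible variety and $Z\subseteq Y^r$ an irreducible subvariety of codimension at most $c<r$. Then some coordinate projection $Z\to Y^{r-c}$ is dominant.
\end{lemma}
\begin{proof}
Let $Z_i\subseteq Y^i$ be the closure of the projection of $Z$ to the first $i$ factors. Its codimension is nondecreasing in $i$. Hence $Z_i=Z_{i-1}\times Y$ for at least $r-c$ indices $i$. Project to $r-c$ of these factors.
\end{proof}

\section{The overflow lemma}\label{sec:overflow}

We first check that semistability can replace the group in the stationarity lemma of \cite{BC}.

\begin{lemma}\label{lem:stationarity}
Let $\FF$ be semistable, or stable under an arbitrary group acting irreducibly on $\LL$. Let $T_1,\dots,T_m\in\FF$ be general.
\begin{enumerate}
\item If the sum of the $T_i$ is not direct, then $D\le (m-1)N+\binom N2$.
\item If the $T_i$ do not span $\LL$, then $D\ge (m+1)N-\binom N2$.
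\end{enumerate}
\end{lemma}
\begin{proof}
For general members $T,T_1,T_2,\dots$, put $S_i=T_1+\dots+T_i$ and $a_i=\dim (T\cap S_i)$. This sequence is nondecreasing. Suppose that $0<a_i=a_{i+1}=a<N$.

Then $T\cap S_{i+1}$ equals the intersection of $T$ with the sum of any $i$ of the spaces $T_1,\dots,T_{i+1}$. Exchanging these spaces one at a time, we see that $T\cap S_i$ depends only on $T$. Let $F$ be the span of these intersections over general $T$. Then $F\subseteq S_i$ and $F\cap T=S_i\cap T$, so $a(F)=a$.

If a group preserves $\FF$, then it preserves $F$, which contradicts irreducibility. Suppose instead that $\FF$ is semistable, so that $\dim F\ge aD/N$. The images of $T_1,\dots,T_{i+1}$ in $\LL/F$ are independent. Hence
\[
(i+1)(N-a)\le D-\dim F\qquad\text{and}\qquad \dim F+i(N-a)=\dim S_i\le iN .
\]
The first inequality gives $(i+1)N\le D$ and the second gives $iN\ge D$, a contradiction.

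Thus the nonincreasing sequence $\dim S_i/S_{i-1}=N-a_{i-1}$ takes each of the values $1,\dots,N-1$ at most once. Its sum is $D$, since $\FF$ spans $\LL$. In case (1) its $m$-th term is less than $N$, and in case (2) its $(m+1)$-st term is positive. Summing gives the claims.
\end{proof}

This proves the bounds in Theorem~\ref{thm:half}. To go further, we use limits of sums of members of $\FF$.

\begin{defi}
Let $M\subseteq\LL$ be a smooth point of a subvariety $\WW$ of a Grassmannian. Tangent vectors to $\WW$ at $M$ are linear maps $\phi\colon M\to\LL/M$. For $v\in M$, define $E_v\supseteq M$ by
\[
E_v/M=\{\phi(v)\mid\phi\in T_M\WW\}.
\]
We call $v$ \emph{slow} if $\dim E_v/M<2N^2$.

Let $J\subseteq\LL$ be a subspace. An \emph{overflow} of $\FF$ over $J$ of \emph{size} $jN$ is an irreducible variety $\WW$ of limits of direct sums $J\oplus T_1\oplus\dots\oplus T_j$, with $T_i\in\FF$, such that
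\begin{enumerate}
\item all $M\in\WW$ contain a fixed subspace $J_1$ with $\dim M/J_1\le N$, and
\item a general $M\in\WW$ is not spanned by its slow vectors.
\end{enumerate}
\end{defi}

\begin{lemma}[Overflow Lemma]\label{lem:overflow}
Let $\FF$ be $G$-stable, let $b\ge N$, and put $R=(b+3)N^2$. Assume that $\mu(\FF)\ge R$ and $D>NR$. If there is an overflow of size at most $b$ over every subspace of dimension at most $R-b$, then $\FF$ is nondefective.
\end{lemma}
\begin{proof}
For $0\le\sigma\le\binom N2$, consider the following statement.
\begin{quote}
$P(\sigma)$: If $\dim J\le N+\sigma b$ and $\dim J+mN\le D-\sigma$, then the sum $J+T_1+\dots+T_m$ is direct for general $T_i\in\FF$.
\end{quote}
Statement $P(0)$ implies the lemma. Indeed, write $D=mN+s$ with $0\le s<N$, and let $J$ be an $s$-dimensional subspace of a member of $\FF$. Then $\LL=J\oplus T_1\oplus\dots\oplus T_m$. So $m$ general members are independent and $m+1$ general members span.

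By Lemma~\ref{lem:quotient}, we may apply Lemma~\ref{lem:stationarity} modulo every subspace of dimension at most $R$. Since
\begin{equation}\label{eq:room}
N+\tbinom N2b+2N^2\le R,
\end{equation}
this gives $P(\binom N2)$. Now let $\sigma<\binom N2$ and assume $P(\sigma+1)$. To prove $P(\sigma)$, we may take $m$ maximal, so that
\begin{equation}\label{eq:maximal}
\dim J+mN>D-\sigma-N .
\end{equation}
Let $\WW$ be an overflow over $J$ of size $jN\le b$, and put $r=m-j$. Then $r\ge N$, because $D>2R$. Choose a general $M\in\WW$, and afterwards general $T_1,\dots,T_r\in\FF$, with sum $S$. By semicontinuity, it suffices to show that $M+T_1+\dots+T_r$ is direct.

Let $M_0\subset M$ be a hyperplane containing the slow vectors, chosen before the $T_i$. It contains $J_1$, because tangent vectors to $\WW$ vanish on $J_1$. By $P(\sigma+1)$, the sum $M_0+T_1+\dots+T_r$ is direct. So we must only exclude vectors $v\in M\cap S$ outside $M_0$.

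We claim that
\begin{equation}\label{eq:allv}
E_v+S=\LL\qquad\text{for all } v\in M\setminus M_0 .
\end{equation}
First fix $v$, and choose $M\subseteq E\subseteq E_v$ with $\dim E/M=2N^2$. Then $\dim E\le R$ by \eqref{eq:room}, and \eqref{eq:maximal} gives
\[
\dim E+(r-N+1)N>D-\sigma+N^2\ge D+\tbinom N2 .
\]
By Lemma~\ref{lem:stationarity}(2), already $r-N+1$ general members of $\FF$ span $\LL/E$. By Lemma~\ref{lem:coordinates}, the tuples in $\FF^r$ with $E_v+S\ne\LL$ therefore have codimension at least $N$. The space $E_v$ depends only on the class of $v$ in $\PP(M/J_1)$, which has dimension at most $N-1$. So the union of these sets of tuples over all $v$ is not dense, and \eqref{eq:allv} follows.

Suppose that $v\in (M\cap S)\setminus M_0$. By generality, $\dim(M'\cap S)$ is constant for $M'\in\WW$ near $M$. Along any arc $M(t)$ through $M$, the vector $v$ therefore extends to $v(t)\in M(t)\cap S$. Since $v'(0)\in S$, we obtain $E_v\subseteq M+S$. Then $M+S=\LL$ by \eqref{eq:allv}. This is impossible, because $\dim M+\dim S\le D$ and $M\cap S\ne0$.
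\end{proof}

Overflows exist for every $G$-stable family, as soon as there is room for them.

\begin{prop}\label{prop:existence}
Let $\FF$ be $G$-stable, and let $J$ be a subspace with $D>N\dim J+64hN^9$. Then $\FF$ has an overflow over $J$ of size at most $17hN^4$.
\end{prop}
\begin{proof}
By Borel's fixed point theorem, $\FF$ contains a $B$-stable subspace $T_0$. For $y\in\A:=\mathfrak n^-$, put $T_y=\exp(y)T_0$. These subspaces are dense in the orbit of $T_0$. Set
\[
Q=2N^3,\qquad j_0=8Q,\qquad u=2hN,\qquad t=j_0u .
\]
We only consider tuples of length at most $Qt=64hN^7$.

Call $(y_1,\dots,y_i)\in\A^i$ \emph{independent} if $J+T_{y_1}+\dots+T_{y_i}$ is direct. Let $Z_i\subseteq\A^i$ be the set of dependent tuples. It is cut out by maximal minors of degree at most $iNh\le u^8$. Lemma~\ref{lem:average} and the bound on $D$ give:
\begin{equation}\label{eq:append}
\text{Appending a general entry preserves independence.}
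\end{equation}
In particular, $Z_i\ne\A^i$. Call an irreducible closed subset of $Z_i$ \emph{long} if, at its general point, all subtuples of length at most $j_0$ are independent.

\emph{Step 1: For $j\le t$, long subsets of $Z_j$ have codimension at least $Q$ in $\A^j$.}
Let $q(i)$ be the least codimension of a long subset of $Z_i$. A long subset of this codimension is a component of $Z_i$, since larger irreducible subsets of $Z_i$ are also long. By \eqref{eq:append}, the function $q$ is nonincreasing.

Suppose that $q(j)<Q$. Then two consecutive numbers among $q(j),q(j+t),\dots,q(j+(Q-1)t)$ agree, say $q(i)=q(i+t)=q$. Let $Z\subseteq Z_i$ be long of codimension $q$. After permuting the factors, write $Z=Z'\times\A^{i-s}$ with $Z'\subseteq\A^s$ and $s$ minimal. By \eqref{eq:append}, the tuples in $Z'$ are dependent, so $s>j_0$.

Place $Z'$ in any $s$ of the factors of $\A^{i+t}$, and leave the other factors free. This gives a long subset of $Z_{i+t}$ of codimension $q$, hence a component. By minimality of $s$, different sets of factors give different components. Their number is
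\[
\binom{i+t}{s}\ge\binom{j_0+t}{j_0}\ge u^{j_0}=u^{8Q}.
\]
By B\'ezout's theorem, a set cut out by equations of degree at most $u^8$ has at most $u^{8q}$ components of codimension $q$. This contradicts $q<Q$.

\emph{Step 2: Specialization to a curve.}
Take a polynomial curve $\gamma\colon\C\to\A$ of degree less than $j_0$ through $j_0$ general points. Then $j_0$ general points of this curve are independent. On the other hand, all the spaces $T_{\gamma(z)}$ lie in a subspace of dimension at most $N(h(j_0-1)+1)$.

Let $j$ be minimal such that a general $j$-tuple $y$ on the curve is dependent. Then
\[
j_0<j\le h(j_0-1)+2\le17hN^3\le t .
\]
All proper subtuples of $y$ are independent. Hence every irreducible closed subset of $Z_j$ through $y$ is long, and $J_1:=J+\sum_i T_{y_i}$ has dimension at least $\dim J+(j-1)N$.

\emph{Step 3: The limits at $y$.}
Consider the rational map from $\A^j$ to a Grassmannian that sends a tuple $y'$ to $J+\sum_i T_{y'_i}$. The closure of its graph is the blow-up of the ideal of maximal minors. The preimage of $Z_j$ in it thus has pure codimension one. By Step 1, the fibre over $y$ has a component $\WW$ of dimension at least $Q-1$.

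Every $M\in\WW$ contains $J_1$, with $\dim M/J_1\le N$. If a general $M$ were spanned by slow vectors, a tangent vector to $\WW$ would be determined by its values on at most $N$ of them. This would give $\dim\WW\le N(2N^2-1)<Q-1$. So $\WW$ is an overflow.
\end{proof}

\section{The margin of an invariant family}\label{sec:margin}

For tangent spaces, the margin is always large.

\begin{prop}\label{prop:tangent}
The tangent family of an irreducible $G$-invariant cone $V\subsetneq\LL$ of dimension $N$ has margin at least $D/N^3$.
\end{prop}
\begin{proof}
Write $T_x=T_xV$ for general $x\in V$, and put
\[
e(F)=\frac{N\dim F}D-a(F)\ge0 .
\]
This function is $G$-invariant. We use two of its properties. First, the dimension formula gives
\begin{equation}\label{eq:submodular}
e(F)+e(F')=e(F\cap F')+e(F+F')+\dim\frac{T_x\cap(F+F')}{(T_x\cap F)+(T_x\cap F')} .
\end{equation}
Second, let $T'_x\subsetneq T_x$ depend rationally and equivariantly on $x$. Then
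\begin{equation}\label{eq:canonical}
0\ne F\cap T_x\subseteq T'_x\quad\Longrightarrow\quad e(F)\ge 1/N .
\end{equation}
Indeed, Lemma~\ref{lem:average} gives $1\le a(F)\le(N-1)\dim F/D$, so $e(F)\ge\dim F/D\ge1/N$.

Suppose that $0<a(F)<N$ and $e(F)<1/N^2$. The translates of $F$ have zero intersection. So intersecting with a general translate strictly lowers $a$, as long as $a$ is positive. We obtain an intersection $F'$ of at most $N-1$ translates of $F$ such that $a(F')>0$ and $a(F'\cap gF)=0$ for general $g$. By \eqref{eq:submodular},
\begin{equation}\label{eq:small}
e(F')+e(gF)\le Ne(F)<1/N .
\end{equation}
Put $A'=F'\cap T_x$ and $A_g=gF\cap T_x$. Applying \eqref{eq:submodular} once more gives
\[
T_x\cap(F'+gF)=A'+A_g\qquad\text{and}\qquad\dim(F'\cap gF)<D/N^2 .
\]
The second osculating space $T^{(2)}_x$ of the cone $V$ has dimension at most $N+\binom N2\le N^2$. By Lemma~\ref{lem:average}, it meets $F'\cap gF$ trivially.

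Let $\xi$ and $\eta$ be local vector fields on $V$ with values in $A'$ and $A_g$. As $\LL$-valued functions, they take values in the fixed spaces $F'$ and $gF$. Hence $\partial_\eta\xi\in F'$ and $\partial_\xi\eta\in gF$. Their difference is a Lie bracket, so it lies in $T_x$. We may therefore write it as $p'+p$ with $p'\in A'$ and $p\in A_g$. Then
\[
\partial_\eta\xi-p'=\partial_\xi\eta+p\in F'\cap gF\cap T^{(2)}_x=0 .
\]
Thus the second fundamental form satisfies $\II(A',A_g)=0$.

The span of the $A_g$ over general $g$ depends equivariantly on $x$, and it contains $F\cap T_x$ by continuity. By \eqref{eq:canonical}, it equals $T_x$. So $A'$ lies in the kernel of $\II$. This kernel is a proper subspace of $T_x$, because $V$ is not linear. Now \eqref{eq:canonical} gives $e(F')\ge1/N$, contrary to \eqref{eq:small}.
\end{proof}

For other families the margin can vanish, for example when all members have the form $T_1\otimes\LL_2\subseteq\LL_1\otimes\LL_2$. For closed orbits, this is the only way it can be very small. We need the following result of Derksen and Makam \cite{DM}, stated with the usual description of the null cone \cite{Ki}.

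\begin{theorem}[Derksen, Makam]\label{thm:DM}
Let $\mathcal X$ be a linear space of $s\times s$ matrices with $\dim\sum_{X\in\mathcal X}XU\ge\dim U$ for all subspaces $U\subseteq\C^s$. Then $\mathcal X\otimes\C^{s\times s}$ contains an invertible matrix.
\end{theorem}

\begin{prop}\label{prop:borel}
Let $T_0\subseteq\LL$ be a $B$-stable subspace of dimension $N$, and let $\FF$ be its orbit. If $\mu(\FF)<D/(3\delta N^9)$, then $\LL=\LL_1\otimes\LL_2$ as a $G$-module, with $\dim\LL_2\ge2$ and $T_0=T_1\otimes\LL_2$.
\end{prop}
\begin{proof}
Choose $F$ with $0<a:=a(F)<N$ and $\Delta:=\dim F-aD/N<D/(3\delta N^9)$. After shrinking $F$, we may assume that it is spanned by its intersections with general members of $\FF$. We first show that $\Delta=0$.

\emph{Step 1: Splitting a multiple of $T_0$.}
For a fixed subspace $T'\subseteq T_0$ and general $g$, Lemma~\ref{lem:average} gives $N\dim(gF\cap T')\le(a+N\Delta/D)\dim T'$. Since $N^2\Delta<D$, integrality yields
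\begin{equation}\label{eq:fixedsub}
N\dim(gF\cap T')\le a\dim T' .
\end{equation}
Let $r=N^2$, take general $g_1,\dots,g_r$, and put $A_i=g_iF\cap T_0$. We claim that
\begin{equation}\label{eq:allsub}
N\sum_{i=1}^r\dim(A_i\cap T')-ra\dim T'\le0\qquad\text{for all }T'\subseteq T_0 .
\end{equation}
The left side is supermodular in $T'$, so it has a unique largest maximizer $T'$. This maximizer is a symmetric rational function of $(g_1,\dots,g_r)$. In particular, $\dim(A_i\cap T')$ does not depend on $i$. The maximizer lies in a Grassmannian of dimension less than $r$. By Lemma~\ref{lem:coordinates}, a general fibre of this rational map dominates one factor $G$. So \eqref{eq:fixedsub} applies to one $g_i$, hence to all of them, and \eqref{eq:allsub} follows.

Let $\iota_i\colon A_i\to T_0$ be the inclusion, and let $\mathcal X$ be the space of all maps
\[
\sum_i\iota_i\otimes X_i\colon\ \bigoplus_{i=1}^rA_i\otimes\C^N\longrightarrow T_0\otimes\C^{ra}.
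\]
Both sides have dimension $s=raN\le N^4$. The images of a subspace $U$ under $\mathcal X$ span a space of the form $T'\otimes\C^{ra}$, and then $U\subseteq\bigoplus_i(A_i\cap T')\otimes\C^N$. So Theorem~\ref{thm:DM} applies by \eqref{eq:allsub}.

List each $g_i$ exactly $Ns$ times, and put $p=rNs\le N^7$ and $k=ras$. We obtain vectors $w_1,\dots,w_p\in\C^k$ such that
\[
\Psi\colon\widetilde\LL:=\bigoplus_{i=1}^pg_iF\longrightarrow\LL\otimes\C^k,\qquad (x_i)\longmapsto\sum_i x_i\otimes w_i,
\]
maps $\bigoplus_i(g_iF\cap T)$ bijectively onto $T\otimes\C^k$ for $T=T_0$. The same then holds for general $T\in\FF$. In particular, $\Psi$ is surjective. Since $pa=kN$, its kernel has dimension $p\Delta$.

\emph{Step 2: Lifting the relations of $\LL$.}
Fix $w\in\C^k$. For $v\in T_0$, define a rational map $\phi(v)\colon G\dashrightarrow\widetilde\LL$ by
\[
\phi(v)(g)\in\bigoplus_i(g_iF\cap gT_0),\qquad\Psi(\phi(v)(g))=gv\otimes w .
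\]
The Lie algebra acts on such maps by differentiating right translations. Let $e_\beta,f_\beta$ be root vectors dual under the Killing form, and let $\rho$ be half the sum of the positive roots. We claim that
\begin{align}
\xi\cdot\phi(v_\lambda)&=\phi(\xi v_\lambda)&&(\xi\in\mathfrak b),\label{eq:r1}\\
f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}\cdot\phi(v_\lambda)&=0&&(\alpha\text{ simple}),\label{eq:r2}\\
2\sum_{\beta>0}f_\beta\cdot\phi(e_\beta v)&=\bigl(|\lambda+\rho|^2-|\nu+\rho|^2\bigr)\phi(v)&&(v\in T_0\text{ of weight }\nu).\label{eq:r3}
\end{align}
All three identities hold after applying $\Psi$, the last by the formula for the Casimir operator. So the difference of the two sides takes values in $\ker\Psi$.

By the Leibniz rule, each component of this difference at $g$ lies in $gM$, where $M$ is, respectively,
\[
T_0,\qquad\sum_{i=0}^{\delta+1}f_\alpha^iT_0,\qquad T_0+\sum_{e_\beta v\ne0}f_\beta T_0 .
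\]
The last sum involves fewer than $N$ roots, since $v$ and the $e_\beta v$ have distinct weights in $T_0$. So $\dim M\le3\delta N^2$ in each case, and $p\Delta\dim M<D$. By Lemma~\ref{lem:average}, each of the $p$ projections of $\ker\Psi$ meets a general $gM$ trivially. This proves the identities.

By \eqref{eq:r1} and \eqref{eq:r2}, the $\g$-module $H$ generated by $\phi(v_\lambda)$ is a quotient of $\LL$, see \cite[\S21.4]{Hu}. The coefficient in \eqref{eq:r3} is nonzero for $\nu\ne\lambda$, see \cite[\S13.4]{Hu}. Descending induction on the weight thus gives $\phi(T_0)\subseteq H$.

By Taylor expansion, all values of all maps in $H$ lie in the space of their values at one general point. This space has dimension at most $D$. As $w$ runs through a basis of $\C^k$, these values span $\widetilde\LL$, by our choice of $F$. Hence $\dim\widetilde\LL\le kD$, and $\Delta=0$.

\emph{Step 3: The tensor product.}
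Take $M=T_0$ in \eqref{eq:trace}. The left side is always at least $a$, and the right side has average $a$. So equality holds on all of $K$, and $P_F$ commutes with the projections onto all $K$-translates of $T_0$.

The commutant of these projections is a $K$-stable $*$-algebra larger than $\C$. The connected group $K$ fixes its central idempotents, so by Schur's lemma it is a full matrix algebra. We may write it as $\operatorname{End}(\LL_2)$ for a decomposition $\LL=\LL_1\otimes\LL_2$. Then $T_0=T_1\otimes\LL_2$. Derivations of a matrix algebra are inner, so this is a tensor product of $\g$-modules, hence of $G$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Since $n_0<N$, we have $h\le6\delta N^2$ by \eqref{eq:height}. Take $b=102\,\delta N^6$, so that $R\le103\,\delta N^8$. By Proposition~\ref{prop:tangent}, the margin is at least $D/N^3\ge R$. Moreover,
\[
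NR+64hN^9\le103\,\delta N^9+384\,\delta N^{11}<D .
\]
So Proposition~\ref{prop:existence} supplies the overflows, and Lemma~\ref{lem:overflow} applies.

(2) We use induction on $N$. By semicontinuity, we may replace $T$ by a $B$-stable subspace $T_0$ in its orbit closure. Let $\FF$ be the orbit of $T_0$. If the tensor decomposition of Proposition~\ref{prop:borel} exists, then $(\LL_1,T_1)$ satisfies the hypothesis with smaller $N$, and its conclusion implies ours. So we may assume
\[
\mu(\FF)\ge D/(3\delta N^9)\ge1666\,\delta N^{12}.
\]

If $n_0<4N^3$, then $h\le96\,\delta N^6$. Take $b=1632\,\delta N^{10}$. Then $R\le1633\,\delta N^{12}$ and $NR+64hN^9<D$, and we conclude as in (1).

If $n_0\ge4N^3$, take $b=N$ and $R=N^3+3N^2$. Let $\dim J\le R-N$. We claim that the spaces $M=J\oplus gT_0$, for general $g$, form an overflow with $J_1=J$. For $0\ne v\in gT_0$ we have $E_v\supseteq\g v$, so $\dim E_v/M\ge n_0-R\ge2N^2$. Thus all slow vectors lie in $J$. Lemma~\ref{lem:overflow} applies again.
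\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\omega$ be a fundamental weight with coefficient $\delta$ in $\lambda$, and let $n$ be the dimension of the corresponding flag variety. By Weyl's formula, $D$ is at least the dimension of the module with highest weight $\delta\omega$. This is the value at $\delta$ of the Hilbert function of an $n$-dimensional variety, so $D\ge\binom{\delta+n}n$. We have $n=1$ only for a factor $\SL_2$, and $n=2$ only for a factor $\SL_3$.

In (1), Theorem~\ref{thm:main} gives $D<500\,\delta N^{11}$. If $n\ge2$, then $\delta^2<2D$, so $D<5\cdot10^5N^{22}$, which is excluded. So $n=1$, and $D=(\delta+1)\dim\LL'$ gives the bound. In (2) we have $\delta^3\le6D$. So $D\ge36\cdot5000^3N^{63}$ implies the hypothesis of Theorem~\ref{thm:main}(2).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Orbit closures}
The cone over an orbit has dimension at most $\dim G+1$, and a semisimple group has finitely many irreducible modules of each dimension. Corollary~\ref{cor:main}(1) therefore gives the following.

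\begin{theorem}
Let $G$ be connected and semisimple, with no factor of type $\SL_2$. For all but finitely many irreducible modules $\LL$, every orbit closure in $\PP(\LL)$ is $m$-nondefective for all $m$.
\end{theorem}

\subsection{Fr\"oberg's conjecture and fat points}
Let $S=\C[x_0,\dots,x_n]$ with $n\ge3$.

\begin{theorem}\label{thm:forms}
Let $k\ge0$ and $d\ge10^5(k+1)^{63}$. Then the following hold for all $m$.
\begin{enumerate}
\item For $m$ general forms $f_i\in S_{d-k}$, the map $S_k^m\to S_d$, $(p_i)\mapsto\sum p_if_i$, has maximal rank.
\item A union of $m$ general points of multiplicity $k+1$ in $\PP^n$ imposes the expected number of conditions on $S_d$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), take translates of $fS_k\subseteq S_d$ for some $f\ne0$. In (2), take translates of the subspace of $S_d^\vee$ defined by one fat point. In both cases $G=\SL_{n+1}$, $N=\binom{n+k}n$ and $D=\binom{n+d}n$. Put $c=(k+1)^{63}$. Convexity gives $(1+k/i)^{63}\le1+c/i$ for $i\ge1$. Hence
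\[
\frac D{N^{63}}\ge\prod_{i=1}^n\frac{i+d}{i+c}\ge\Bigl(\frac d{4c}\Bigr)^3>5\cdot10^{12},
\]
and Corollary~\ref{cor:main}(2) applies.
\end{proof}

\begin{remark}
Part (1) is Fr\"oberg's conjecture for generators of equal degree, $k$ degrees above the generators. Hochster and Laksov \cite{HL} proved it for $k=1$. Nenashev \cite{Ne} proved it for all $k$, with $m$ outside a gap. Boij, Dannetun and Lundqvist \cite{BDL} treat $k=2$, and also all $k$ below the degree of the generators if $n$ is sufficiently large. For part (2), a threshold depending on $n$ and $k$ follows from the asymptotic theorem of Alexander and Hirschowitz \cite{AH00}. Our threshold is polynomial in $k$ and independent of $n$.
\end{remark}

\subsection{The minimal resolution conjecture}
This conjecture predicts the graded Betti numbers of $m$ general points $x_i\in\PP^n$. As shown by Hirschowitz and Simpson \cite{HS}, it holds if all the evaluation maps
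\begin{equation}\label{eq:mrc}
H^0(\PP^n,\Omega^p(\ell))\longrightarrow\bigoplus_{i=1}^m\Omega^p(\ell)|_{x_i}
\end{equation}
have maximal rank. They proved this for $m$ sufficiently large. The bound quoted in \cite{EP}, where counterexamples for small $m$ are constructed, is $6^{n^3\log n}$. We obtain a bound that is singly exponential in $n$.

\begin{theorem}
The minimal resolution conjecture holds for $m$ general points in $\PP^n$ whenever $n\ge3$ and $m\ge5\cdot10^{12}\cdot2^{63n}$.
\end{theorem}
\begin{proof}
Let $D$ be the dimension of the source of \eqref{eq:mrc}. If $D\le m$, the map is injective, since each general point cuts down a nonzero space of sections. Let $D>m$. By Bott's theorem, the source is an irreducible $\SL_{n+1}$-module, and it generates the bundle. The duals of the fibres are translates of one subspace of its dual, of dimension $\binom np\le2^n$. Corollary~\ref{cor:main}(2) applies.
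\end{proof}

\subsection{Extremal examples and the critical range}
The following varieties are known to be defective, see \cite{Ab}. They complete the proof of Theorem~\ref{thm:half}.

\begin{prop}\label{prop:sharp}
For $N\ge3$ and $k\ge1$, the $N$-dimensional cone
\[
V=\{\ell^{2k}\otimes u^2\}\subseteq \LL=S^{2k}(\C^2)\otimes S^2(\C^{N-1})
\]
attains both bounds of Theorem~\ref{thm:half}.
\end{prop}
\begin{proof}
Here $D=(2k+1)\binom N2$, so the two bounds are $k(N-1)$ and $(k+1)(N-1)$. Embed $\LL$ in the symmetric matrices of size $(k+1)(N-1)$ by $\ell^{2k}\otimes u^2\mapsto(\ell^k\otimes u)^2$. Elements of $V$ have matrix rank at most one. The vectors $\ell^k\otimes u$ contain a basis, so $\LL$ contains an invertible matrix. Hence the generic rank is at least $(k+1)(N-1)$, and equality holds.

In the proof of Lemma~\ref{lem:stationarity}, this forces the last nonzero increments to be $N-1,\dots,1$. So for $m=k(N-1)+1$, the secant variety has dimension $mN-1<D$ and is defective.
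\end{proof}

\begin{remark}\label{rem:open}
These examples have $\delta=2k$ and $D=(\delta+1)\binom N2$. So the exception in Corollary~\ref{cor:main}(1) occurs, and the factor $\delta$ in Theorem~\ref{thm:main}(1) cannot be replaced by a function of slower growth. They also show that the optimal exponent of $N$ there is at least $2$. It is natural to ask whether $D\ge C\delta N^2$, with an absolute constant $C$, suffices in both parts of Theorem~\ref{thm:main}. We have not proved this. We also do not know whether $\delta^2$ can be lowered to $\delta$ in part (2).
\end{remark}

\end{document}
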